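# Functions on reduced curves

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify simple function singularities on reduced curves of arbitrary embedding dimension, without assuming smoothability. We also find the exact range of the $k(\pi,1)$-theorem for the bifurcation diagram of functions, with $\pi$ a subgroup of finite index in the braid group. It holds for the simple functions, for one non-simple family of genus 1, for four non-simple singularities of genus 2, and in no other case.

## 1 Curves and functions

**Definition 1.1** *A function on a curve is a pair $(C,f)$, where $C$ is a reduced complex curve-germ and $f:(C,0)\to(\mathbf C,0)$ is non-constant on each branch. Two pairs are* equivalent *if an isomorphism of the curves takes one function to the other.*

A deformation of $(C,f)$ is a flat deformation of $C$ together with an extension of $f$. For curves in $\mathbf C^3$ these are the $\mathcal R_c$-equivalence and the deformations of Goryunov [4]. In general the base $\Lambda$ of a miniversal deformation may be singular or reducible, and $C$ need not be smoothable.

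Let $p_1\ge\dots\ge p_r$ be the orders of $f$ on the branches, with $p_2=0$ if $r=1$. Let $\delta$ be the codimension of $\mathcal O_C$ in its normalisation. We set
$$d=p_1+\dots+p_r,\qquad g=\delta-r+1,\qquad \mu=2g+d+r-2 .$$
We call $g$ the *genus* and $(g;p_1,\dots,p_r)$ the *type* of the singularity. The *Milnor number* $\mu$ is the order of the discriminant of $\mathcal O_C$ over $\mathbf C\{f\}$. We always assume $d\ge2$, since $d=1$ means that there is no singularity.

**Definition 1.2** *The* Lyashko-Looijenga mapping *$LL:\Lambda\to\mathbf C^\mu$ sends a point of the base to the monic polynomial defining the branch divisor of the corresponding function. The* bifurcation diagram of functions *is $\Sigma=LL^{-1}(\Xi)$, where $\Xi$ is the set of polynomials with a multiple root.*

Thus $\Lambda\setminus\Sigma$ parametrises Morse functions with distinct critical values on smooth curves. This complement is always taken in a small ball, and its homotopy type does not depend on the radius. Our base differs from the truncated base of [4] by a factor $\mathbf C$.

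## 2 Simple function singularities

A singularity is *simple* if only finitely many equivalence classes of germs occur, up to additive constants, in a small representative of its miniversal deformation. In the tables, $\vee$ denotes the union of curves lying in independent linear subspaces, and the cusp is parametrised as $(u^2,u^3)$.

**Theorem 2.1** *For a function on a reduced curve the following are equivalent:*

1. *it is simple;*
2. *its Lyashko-Looijenga mapping is finite;*
3. *it is equivalent to a function from the table below.*

| notation | curve | function | restrictions |
|---|---|---|---|
| $C_{p_1,\dots,p_r}$ | coordinate axes in $\mathbf C^r$ | $x_1^{p_1}+\dots+x_r^{p_r}$ | $r\ge1$ |
| $B_k$ | $x^2+y^k=0$ | $y$ | $k\ge3$ |
| $F_k$ | cusp | $u^{k-1}$ | $k\ge4$ |
| $\dot F_k$ | cusp $\vee$ $z$-axis | $u^{k-3}+z$ | $k\ge5$ |
| $\check E_6$ | $(u^3,u^4,u^5)$ | $u^3$ | — |

Here $C_p=A_{p-1}$. In the last four rows the subscript is $\mu$.

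The classification in [4] concerns embedding dimension at most 3, and finiteness of $LL$ is checked there from the list. The Lyashko-Looijenga mapping in genus 0, with any $r$, was studied by Goryunov and Lando [5]. What is new in Theorem 2.1 is the completeness of the list among all reduced curves, and the implication 2 ⇒ 1. The proof does not need a list of simple curves, for which see the conjecture of Stevens [13].

**Remark 2.2** The table in the 1997 preprint [4] has two more entries, $\check E_7$ and $\check E_8$. They are not simple. They are the members $\varepsilon=0$ of the $\delta$-constant families
$$(u^4,\ u^3+\varepsilon u^2,\ u^2)\ \cup\ \{z\text{-axis}\}\qquad\text{and}\qquad (u^7,\ u^5+\varepsilon u^4,\ u^3),$$
with $f$ the last coordinate $z$. An equivalence can only multiply $u$ by a root of unity, so $\varepsilon^2$, respectively $\varepsilon^3$, is a modulus.

## 3 The $k(\pi,1)$-theorem

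The space $\mathbf C^\mu\setminus\Xi$ is a classifying space of the braid group $B(\mu)$.

**Definition 3.1** *A singularity has the* Lyashko-Looijenga property *if some connected component of $\Lambda\setminus\Sigma$ is a $k(\pi,1)$-space, and $LL$ embeds $\pi$ in $B(\mu)$ as a subgroup of finite index.*

This is the conclusion of the classical theorem on simple functions [9], and of [4, Corollary 3.8] for space curves. The other assertions of [4], on free divisors, depended on the conjecture $\tau=\mu$, since proved by Mond and van Straten [10]. De Gregorio [6] showed that $LL$ is generically a local isomorphism for every function on a space curve.

**Theorem 3.2** *A function on a reduced curve has the Lyashko-Looijenga property if and only if it is either simple or equivalent to one of the following non-simple functions:*

| notation | curve | function | type |
|---|---|---|---|
| $G_{p_1,\dots,p_r}$ | cusp $\vee$ axes of $x_2,\dots,x_r$ | $u^{p_1}+x_2^{p_2}+\dots+x_r^{p_r}$ | $(1;p_1,\dots,p_r)$ |
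| $\check E_7$ | $(u^4,u^3,u^2)\cup\{z\text{-axis}\}$ | $z$ | $(2;2,1)$ |
| $N_{1,1,1}$ | $xy=x(x-z^2)=y(y-z^2)=0$ | $z$ | $(2;1,1,1)$ |
| $N_4$ | $(u^3,u^4,u^5)$ | $u^4$ | $(2;4)$ |
| $N_{2,2}$ | cusp $\vee$ cusp | $u_1^2+u_2^2$ | $(2;2,2)$ |

*In the first row $p_1>p_2\ge\dots\ge p_r$ and $p_2+\dots+p_r\ge2$.*

*For all the singularities of both tables, $\Lambda\setminus\Sigma$ is connected. The index $[B(\mu):\pi]$ is the number of sequences of $\mu$ transpositions which generate $S_d$ and whose product is a fixed permutation with cycles of lengths $p_1,\dots,p_r$.*

So the $k(\pi,1)$-theorem extends beyond the simple singularities already for space curves. In the new cases $LL$ is not finite, and the index is not given by the usual ratio of weights. The indices in genus 2 are:

| $\check E_6$ | $\check E_7$ | $N_{1,1,1}$ | $N_4$ | $N_{2,2}$ |
|---|---|---|---|---|
| $3^5$ | $3^6-1$ | $3^7-3$ | $(6^7-3\cdot2^7)/12$ | $(6^8-3\cdot2^8)/12-2^7$ |

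For $d=3$ all the transpositions but the last can be chosen freely. For $d=4$ one uses the Frobenius character formula. In both cases the intransitive sequences are then subtracted.

We do not determine all the singularities for which the complement is merely aspherical. There are more of those, and the condition on the index cannot be dropped:

**Proposition 3.3** *There are singularities of genus 3 for which $\Lambda\setminus\Sigma$ is non-empty, each of its components is homotopy equivalent to a circle, and $LL$ is injective on the fundamental group of each component.*

The proofs occupy the rest of the paper.

## 4 Spaces of coverings

### 4.1 A global base

Fix a type. A *covering* of this type consists of:

- a connected complete reduced curve $X$ of arithmetic genus $g$;
- a finite mapping $t:X\to\mathbf CP^1$ whose poles are smooth points $P_1,\dots,P_r$, of orders $p_1,\dots,p_r$;
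- a choice of a root $u_i=t^{1/p_i}$ near each $P_i$.

A covering has no non-trivial automorphisms, since every component of $X$ contains a pole. The finite part of its branch divisor has degree $\mu$. We use two known results.

**(D)** (Deopurkar [2, Theorem A and Section 3]) *The coverings of a given type have a fine moduli space $\mathcal H$. It is an algebraic space, and the branch morphism $LL:\mathcal H\to\mathbf C^\mu$ is proper.*

The theorem in [2] concerns the stack of finite flat covers with arbitrary singularities and prescribed ramification over marked points. We take the target $(\mathbf CP^1,\infty)$ and pass to the finite étale cover given by the choice of the $P_i$ and $u_i$.

**(K)** (Kluitmann [8]) *The braid group acts transitively on the sequences of $\mu$ transpositions which generate $S_d$ and have a given product.*

A covering deforms uniquely where it is unramified, and also at the poles. Its germs have no infinitesimal automorphisms over the $t$-line. This gives the local structure of $\mathcal H$ (cf. [2, Section 5]):

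**(L)** *The germ $(\mathcal H,x)$ is the product of the miniversal bases of the germs of $t$ at its finite critical points, singular points of $X$ included.*

We again write $\Sigma=LL^{-1}(\Xi)$, and set $H=\mathcal H\setminus\Sigma$. This is a finite unramified cover of $\mathbf C^\mu\setminus\Xi$. The roots $u_i$ label the sheets near infinity, so its fibre is the non-empty set of sequences in Theorem 3.2. By (K), $H$ is connected. Hence $H$ is a smooth irreducible variety and a $k(\pi,1)$-space, with $\pi\subset B(\mu)$ of the index stated there.

The translations $t\mapsto t+c$ act on $\mathcal H$, multiplying $u_i$ by $(1+c/t)^{1/p_i}$. With $\ell=\operatorname{lcm}(p_i)$, the group $\mathbf C^*$ acts by
$$\lambda\cdot(X,t,u_i)=(X,\lambda^\ell t,\lambda^{\ell/p_i}u_i).$$
By properness, each $x\in\mathcal H$ has a limit
$$\lim x=\lim_{\lambda\to0}\lambda x\ \in\ Z=LL^{-1}(0).$$
The limit is a fixed point of $\mathbf C^*$. It is unchanged when $x$ is translated, since $\lambda(x+c)=\lambda x+\lambda^\ell c$. This way of relating complete curves to quasi-homogeneous singularities goes back to Pinkham [11].

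### 4.2 The central fibre

Put
$$\mathfrak n=\prod_i u_i\mathbf C\{u_i\},\qquad S=\mathbf C+\mathfrak n,\qquad t=(u_1^{p_1},\dots,u_r^{p_r})\in S .$$
A covering $z\in Z$ is unramified over $\mathbf C^*$. So it consists of $r$ projective lines, with coordinates $u_i$, whose origins are glued into one point. It is determined by the local ring of that point (cf. [2, Section 7]). This identifies $Z$ with the projective variety
$$Z_g=\{\mathbf C\{t\}\text{-subalgebras } A\subset S \text{ of codimension } g\}.$$
Every singularity of our type is represented by a point $z\in Z$, and then $\Lambda=(\mathcal H,z)$ by (L). Each equivalence class is a finite subset of $Z$, because an equivalence can only permute the $u_i$ and multiply them by roots of unity.

We write $\mathfrak m,\mathfrak m^+$ for the maximal ideals of algebras $A,A^+$, and set
$$\epsilon(A)=\dim\mathfrak m/(\mathfrak m^2+\mathbf Ct).$$
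This number is positive since $d\ge2$.

**Lemma 4.1** *Let $g\ge1$. Every $A\in Z_g$ is contained in some $A^+\in Z_{g-1}$. The algebras $A\in Z_g$ contained in a given $A^+\in Z_{g-1}$ form a projective space of dimension $\epsilon(A^+)-1$. In particular, $Z_g$ is connected.*

*Proof* (cf. Ishii's connectedness theorem for spaces of subrings [7]). Take the least $k$ with $\mathfrak n^k\subset\mathfrak m$. Then $k\ge2$. For $y\in\mathfrak n^{k-1}\setminus\mathfrak m$ we have $y\mathfrak n\subset\mathfrak m$, so $A^+=A+\mathbf Cy$ belongs to $Z_{g-1}$.

Now let $A\subset A^+$ be any inclusion of codimension 1. The one-dimensional $A$-module $\mathfrak m^+/\mathfrak m$ is annihilated by $\mathfrak m$. Thus $\mathfrak m$ is an ideal of colength 2 in $A^+$, and it contains $(\mathfrak m^+)^2$. Conversely, any hyperplane in $\mathfrak m^+$ containing $(\mathfrak m^+)^2+\mathbf Ct$ defines a point of $Z_g$.

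So the compact variety of pairs $A\subset A^+$ maps onto $Z_{g-1}$ with connected fibres, and it maps onto $Z_g$. Since $Z_0$ is a point, connectedness follows by induction. $\square$

If $d=2$, every such algebra has rank 2 over $\mathbf C\{t\}$, and $\epsilon=1$. Hence *$Z$ is a single point if $g=0$ or $d=2$.*

### 4.3 Differentials

For $x\in\mathcal H$, let $V_x=H^0(X,\omega_X)$, where $\omega_X$ is the dualising sheaf. These spaces form a vector bundle of rank $g$ on $\mathcal H$. An element of $V_x$ is determined by its expansions at the poles,
$$\omega=\sum_{k\ge1}c_{ik}\,u_i^{-k-1}du_i,\qquad i=1,\dots,r .$$
We give $c_{ik}$ the *weight* $k/p_i$. The action of $\lambda$ multiplies it by $\lambda^{\ell k/p_i}$. The residue theorem for $t^j\omega$ gives
$$\sum_i c_{i,jp_i}=0,\qquad j\ge1. \tag{1}$$

Since $\mathcal H$ is noetherian, the coefficients up to some fixed weight determine $\omega$ for all $x$. We get an equivariant morphism $\Phi:x\mapsto V_x$ from $\mathcal H$ to a Grassmannian. In particular, *$V_{\lim x}$ is spanned by the lowest weight parts of the elements of $V_x$.*

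For $z\in Z$, Rosenlicht's description of $\omega_X$ [12] shows that $V_z$ is the annihilator of $\mathfrak m\subset\mathfrak n$ under the residue pairing
$$\langle\omega,h\rangle=\sum c_{ik}h_{ik},\qquad h=\Big(\sum_k h_{ik}u_i^k\Big)_i .$$
The weights occurring in $V_z$ are at most $\delta$, because $t^\delta\mathfrak n\subset\mathfrak m$. So, if enough coefficients are kept, $\Phi$ is injective on $Z$.

**Lemma 4.2** *The morphism $(LL,\Phi)$ is finite. Hence the set where a given Plücker coordinate of $\Phi$ does not vanish is a $\mathbf C^*$-invariant affine open subset of $\mathcal H$.*

*Proof.* The morphism is proper. The points which are not isolated in their fibres form a closed invariant set. If it were non-empty, it would contain a limit and so meet $Z$. But $\Phi$ is injective on $Z$. $\square$

## 5 Limits of Morse coverings

**Definition 5.1** *A type is* steady *if all the points of $H$ have the same limit.*

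**Proposition 5.2** *The steady types are exactly the following:*

- *$g=0$, or $d=2$;*
- *$g=1$ and $p_1>p_2$;*
- *$g=2$ and $(p_1,\dots,p_r)$ is one of*
$$(3),\quad(2,1),\quad(1,1,1),\quad(4),\quad(2,2). \tag{2}$$

*The corresponding limits are the singularities of the tables in Theorems 2.1 and 3.2.*

If $g=0$ or $d=2$, then $Z$ is a point, which is $C_{p_1,\dots,p_r}$ or $B_k$. For the rest of the section we assume $g\ge1$ and $d\ge3$.

### 5.1 Genus one

For $x\in H$ the generator of $V_x$ has no zeros, so all the $c_{i1}$ are non-zero. Its lowest weight part consists of the $c_{i1}$ with $p_i=p_1$.

If $p_1>p_2$, the limit is always given by $u_1^{-2}du_1$. The corresponding algebra is
$$A=\mathbf C+u_1^2\mathbf C\{u_1\}+\sum_{i>1}u_i\mathbf C\{u_i\}. \tag{3}$$
This is $F_k$, $\dot F_k$ or $G_{p_1,\dots,p_r}$.

If $p_1=p_2\ge2$, another choice of the root $u_1$ changes $c_{11}/c_{21}$, and so changes the limit. If all $p_i=1$, the limit is a line in the hyperplane $\sum c_{i1}=0$. As $d\ge3$, no such line is invariant under $S_d$, so some renumbering of the poles changes the limit. These types are not steady.

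### 5.2 A determinant

From now on $g\ge2$. Order the pairs $(i,k)$, $k\ge1$, by the weight $k/p_i$, and pairs of equal weight by $i$. Adding the points $P_i$ in this order gives a chain of divisors $E_1<E_2<\dots$ with $\deg E_j=j$. For a member $E=\sum e_iP_i$ of the chain, set
$$\kappa(E)=\min_i\lfloor e_i/p_i\rfloor,\qquad \gamma(E)=\deg E-\kappa(E).$$
At each step $\gamma$ grows by 0 or 1. It is unbounded, and $\gamma(E_2)=2$.

Take $E$ with $\gamma(E)=g$. Let $\Omega_E$ be the space of collections $(c_{ik})_{k\le e_i}$ satisfying (1) for $j\le\kappa(E)$. Its dimension is $g$. Let $\Delta_E$ be the determinant of the truncation $V_x\to\Omega_E$. It is a section of a line bundle on $\mathcal H$. Its zero set is a version of the Maroni divisor (cf. [3]).

Write $L(E)$ for the space of functions with poles bounded by $E$. The polynomials in $t$ form a subspace of $L(E)$ of dimension $\kappa(E)+1=\deg E+1-g$. By the Riemann-Roch theorem,
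$$\Delta_E(x)=0\iff H^0(\omega_X(-E))\ne0\iff L(E)\not\subset\mathbf C[t]. \tag{4}$$

We also have
$$\Delta_E(x)=0\iff\Delta_E(\lim x)=0. \tag{5}$$
One implication holds because the zero set is closed and invariant. For the other, suppose $\Delta_E(x)\neq0$ and lift a homogeneous basis of $\Omega_E$ to $V_x$. Every discarded coefficient has weight at least as large as all the weights of $\Omega_E$. So the lowest weight parts of the lifts truncate to the same basis, and $\Delta_E(\lim x)\ne0$. If all the discarded weights are strictly larger, this argument gives $V_{\lim x}=\Omega_E$.

### 5.3 The five types of genus two

Let $g=2$ and $x\in H$. For each partition in (2) we choose $E$ with $\gamma(E)=2$ so that the discarded weights are strictly larger, and check that $\Delta_E(x)\ne0$.

For $(2,1)$ and $(1,1,1)$ take $E=\sum p_iP_i$. Its degree is 3, which exceeds $\deg\omega_X$. So $\Delta_E(x)\neq0$ by (4).

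For $(3)$ and $(4)$ take $E=2P_1$, and for $(2,2)$ take $E=P_1+P_2$. Suppose $L(E)$ contains a non-constant function $h$, necessarily of degree 2. In the case $(3)$, the functions $h$ and $t$ have their only poles at $P_1$, of orders 2 and 3. This is impossible in genus 2. In the other two cases $t\in L(2E)=\langle1,h,h^2\rangle$. Then the monodromy of $t$ is imprimitive, whereas it is $S_4$ for $x\in H$.

Thus the five types are steady, and the limit is
$$A=\mathbf C\{t\}+\prod_i u_i^{e_i+1}\mathbf C\{u_i\}.$$
In the order of (2), these algebras are $\check E_6$, $\check E_7$, $N_{1,1,1}$, $N_4$, $N_{2,2}$.

### 5.4 The remaining types

By (5), a type is not steady if $\Delta_E$ vanishes somewhere on $H$, but not everywhere. We first find a zero on a rational nodal curve.

Fix a Morse covering $t:\mathbf CP^1\to\mathbf CP^1$ of type $(0;p_1,\dots,p_r)$ with distinct critical values. Call a value of $t$ *regular* if it is finite and non-critical. Let $\Gamma$ be the curve of ordered pairs $a\ne b$ lying on one regular level. It is smooth, and it is irreducible because the monodromy group is $S_d$.

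**Lemma 5.3** *Let $\deg E\ge2$, and let $h$ be a generic element of the space $L(E)$ on $\mathbf CP^1$. The number $n(E)$ of regular levels containing a pair $a\neq b$ with $h(a)=h(b)$ satisfies*
$$2n(E)+d+r-2=\sum_{i\ne j}\max(e_ip_j,e_jp_i)+\sum_i\big((p_i-1)e_i+1-\gcd(p_i,e_i)\big), \tag{6}$$
*where the first sum is over ordered pairs.*

*Proof.* Any subscheme of length at most 3 imposes independent conditions on the sections of $\mathcal O(E)$. In particular, evaluation embeds the complement of the poles in an affine hyperplane of $L(E)^*$, with no three points collinear. So the functionals $\varphi_{ab}(h)=h(a)-h(b)$ are non-zero. By Bertini's theorem, for generic $h$ the function $h(a)-h(b)$ has only simple zeros on $\Gamma$.

On all but finitely many levels, different unordered pairs give non-proportional functionals. This is clear for pairs with a common point. Suppose it fails for disjoint pairs on infinitely many levels. The curve of ordered quadruples of distinct points on a level is irreducible, so it then fails for every quadruple. We get four points of an affine space, no three collinear, with
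$$ab\parallel a'b',\qquad aa'\parallel bb',\qquad ab'\parallel ba'.$$
This is a parallelogram with parallel diagonals, which is impossible.

A generic $h$ has no pair with $h(a)=h(b)$ on the finitely many exceptional levels. Having two such unordered pairs on any other given level is a condition of codimension 2. So a generic $h$ has at most one on each level.

A generic $h$ also separates the points of each critical level, and has $dh\ne0$ at the critical points of $t$. Consider the polynomial
$$D(t)=\prod_{a\neq b}\big(h(a)-h(b)\big),$$
the product being over the ordered pairs on the level $t$. It has $d+r-2$ simple roots at the critical values, $n(E)$ double roots, and no other roots.

We compute $\deg D$ at infinity. The coefficients of $u_i^{e_i}$ and $u_i^{e_i-1}$ in the expansion of a generic $h$ are non-zero, and the leading terms at different poles do not cancel. So the factor $h(a)-h(b)$ grows as $|t|^s$, where

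- $s=\max(e_i/p_i,e_j/p_j)$ for sheets at different poles $P_i,P_j$;
- $s=e_i/p_i$ for the sheets $u_i$ and $\zeta u_i$ at $P_i$, if $\zeta^{e_i}\ne1$;
- $s=(e_i-1)/p_i$ for those sheets, if $\zeta^{e_i}=1$.

Here $\zeta\neq1$ is a $p_i$th root of unity. The sum of all these exponents is the right-hand side of (6). $\square$

**Lemma 5.4** *Let $E$ be the first member of the chain with $\gamma(E)=g$. Then $n(E)\ge g$, unless $g=2$ and the partition is in the list (2).*

*Proof.* We first show that $n-\gamma$ does not decrease along the chain from $E_2$ on. None of the exponents $s$ decreases. Since $n$ is an integer, it suffices to find an exponent which strictly increases at each step $E\to E+P_i$ where $\gamma$ increases.

Let $w=(e_i+1)/p_i$. If $e_j/p_j<w$ for some $j\ne i$, then the exponent for the poles $P_i,P_j$ increases. Otherwise $E+P_i=w\sum p_jP_j$. Since $\kappa$ has not increased, $w$ is not an integer. So $\zeta^{e_i+1}\ne1$ for a primitive $p_i$th root of unity $\zeta$, and the exponent for the sheets $u_i,\zeta u_i$ increases to $w$.

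Next, $E_2=2P_1$ if $p_1\ge2p_2$, and $E_2=P_1+P_2$ otherwise. In both cases (6) gives
$$n(E_2)=d-1-\max\big(p_2,\lfloor p_1/2\rfloor\big).$$
For $d\ge3$ this is less than 2 exactly for the partitions (2). For those, in the same order, the first divisors with $\gamma=3$ are
$$4P_1,\qquad 3P_1+P_2,\qquad 2P_1+P_2+P_3,\qquad 3P_1,\qquad 2P_1+P_2 .$$
Formula (6) gives $n=3$ for each of them. $\square$

*End of the proof of Proposition 5.2.* Let $\gamma(E)=g$ and $n(E)\ge g$. Choose a generic $h\in L(E)$ and $g$ pairs $(a_j,b_j)\in\Gamma$, on distinct levels, with $h(a_j)=h(b_j)$. Glue each pair into a node. This gives a point $x_0\in\mathcal H$. The function $h$ descends to the nodal curve, so $\Delta_E(x_0)=0$ by (4).

By (L), $\mathcal H$ is smooth at $x_0$. Indeed, each Morse point contributes a line, and each node contributes the base of the family $y^2=t^2+\alpha t+\beta$. Near $x_0$ the set $\Sigma$ is the union of $g$ smooth hypersurfaces $\Sigma_j$, the $j$th node being preserved along $\Sigma_j$.

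A function from $L(E)$ annihilated by all the $\varphi_{ab}$, $(a,b)\in\Gamma$, is a polynomial in $t$. So these functionals span the dual of the $g$-dimensional space $L(E)/(L(E)\cap\mathbf C[t])$. As $\Gamma$ is irreducible, a generic small displacement of our $g$ pairs makes their functionals independent. By (4), this gives points of $\bigcap\Sigma_j$ arbitrarily close to $x_0$ with $\Delta_E\ne0$.

Hence $\Delta_E=0$ defines a hypersurface through $x_0$ which contains none of the $\Sigma_j$. Both this hypersurface and its complement therefore meet $H$, and the type is not steady. $\square$

## 6 Proofs of the main statements

Let $z\in Z$ represent the singularity under consideration.

### 6.1 Proof of Theorem 2.1

The germ of $LL$ at $z$ is finite if and only if $z$ is isolated in $Z$. By Lemma 4.1 this means $Z=\{z\}$. If $z$ is not isolated, the singularity is not simple, because the equivalence classes in $Z$ are finite.

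Suppose $z$ is isolated. Then every nearby point $x$ is isolated in its fibre of $LL$. By (L), each critical point of $x$ has a finite Lyashko-Looijenga mapping. So the space $Z$ of its type is a point, and its equivalence class is determined by its type. There are only finitely many types with Milnor number at most $\mu$. Hence the singularity is simple, and 1 ⇔ 2.

It remains to find the types for which $Z$ is a point. This is so if $g=0$ or $d=2$. Let $d\ge3$.

For $g=1$, Lemma 4.1 gives $\dim Z=\epsilon(S)-1$. Here $\epsilon(S)=r-1$ if $p_r=1$, and $\epsilon(S)=r$ otherwise. So $Z$ is a point exactly for the partitions $(p)$ and $(p,1)$. These give $F_k$ and $\dot F_k$.

For $g\ge2$, the type must be steady. By Proposition 5.2, $g=2$ and the partition is in (2).

- For $(3)$, the only point of $Z_1$ is the cusp with $t=u^3$. It has $\epsilon=1$, so $Z_2$ is a point, namely $\check E_6$.
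- For $(4)$, $(2,1)$ and $(2,2)$, the algebra (3) is a point of $Z_1$ with $\epsilon\ge2$.
- For $(1,1,1)$, the algebra $\{h\in S:h_{11}=h_{21}\}$ is a point of $Z_1$. It is that of a tacnode with a line transversal to its plane, and has $\epsilon=2$.

In the last four cases $\dim Z_2>0$ by Lemma 4.1. $\square$

### 6.2 Proof of Theorem 3.2

Choose a Plücker coordinate which does not vanish at $\Phi(z)$. Let $Y\subset\mathcal H$ be the corresponding invariant affine neighbourhood of $z$ from Lemma 4.2.

**Lemma 6.1** *Suppose $\lim x=z$ on a Zariski dense subset of $H$. Then $H\cap Y=\{x\in H:\lim x=z\}$, and the inclusion of $\Lambda\setminus\Sigma$ into $H\cap Y$ is a homotopy equivalence.*

*Proof.* The point $z$ is fixed. Embed $Y$ equivariantly in a linear representation of $\mathbf C^*$, with $z$ at the origin. A point with limit $z$ lies in $Y$, since $Y$ is open and invariant. A point of $Y$ has limit $z$ exactly when it lies in the subspace of positive weights. By density, the whole of $H\cap Y$ lies in that subspace. The action of the real numbers $0<\lambda\le1$ then deforms $H\cap Y$ into a small ball, preserving its intersection with the ball. $\square$

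If the type is steady with limit $z$, the lemma shows that the inclusion $\Lambda\setminus\Sigma\subset H$ is a homotopy equivalence. By Section 4.1 and Proposition 5.2, this proves all the assertions about the listed singularities.

Conversely, let a component $U$ of $\Lambda\setminus\Sigma$ satisfy Definition 3.1. By Proposition 5.2, it suffices to show that $\lim x=z$ for all $x\in H$. We may assume $\mu\ge3$, since otherwise $g=0$. We proceed in three steps.

*Step 1: all shapes of the set of critical values are approached near $z$.*

Put $m=\mu-2$. Choose a compact curve $Q$ of positive genus with a non-constant mapping $\psi:Q\to\mathbf CP^1$ branched only over $0,1,\infty$. The Fermat cubic will do. Let $Q^m_0\subset Q^m$ be the open set of those $q=(q_3,\dots,q_\mu)$ for which the $\psi(q_j)$ are distinct and differ from $0,1,\infty$. Set
$$K_1=\{(c_1,c_2)\in\mathbf C^2:c_1\ne c_2\}\times Q^m_0 .$$
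Sending a point to the polynomial with roots $c_1$, $c_2$ and $c_j=c_1+(c_2-c_1)\psi(q_j)$ makes $K_1$ a finite unramified cover of $\mathbf C^\mu\setminus\Xi$. Let $H_1\to H$ and $U_1\to U$ be the induced covers, and let $\rho:H_1\to Q^m$ be the projection.

Let $\eta\in H^m(Q^m,\mathbf C)$ be the class of a non-zero holomorphic $m$-form. We need two facts from Hodge theory [1].

- The restriction of $\eta$ to $Q^m_0$ is non-zero, because logarithmic forms inject into cohomology.
- The restriction of $\eta$ to any closed subvariety $W$ of dimension less than $m$ is zero, because it lies in the term $F^mH^m(W)=0$ of the Hodge filtration.

By the first fact, $\eta$ is non-zero on $K_1$. By our hypothesis, $LL$ lifts to a homotopy equivalence from $U$ to a finite cover of $\mathbf C^\mu\setminus\Xi$. Hence $U_1\to K_1$ is a homotopy equivalence followed by a finite covering. It is therefore injective on complex cohomology. So $\rho^*\eta\ne0$ on $U_1$, however small the ball defining $U$.

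Let $W\subset Q^m$ be the fibre over $z$ of the closure of the image of $H_1$ in $\mathcal H\times Q^m$. It is a closed subvariety. By compactness, $\rho(U_1)$ lies in any prescribed neighbourhood of $W$ once the ball is small enough. If $W\ne Q^m$, the second fact shows that $\eta$ vanishes on a neighbourhood retracting onto $W$. This is a contradiction, so $W=Q^m$.

*Step 2: $\lim x=z$ on a dense subset of $H$.*

Let $T\subset H_1$ be given by $c_1=0$, $c_2=1$. It is a finite unramified cover of $Q_0^m$. Consider the mapping
$$T\times\mathbf C^*\to\mathcal H,\qquad(y,\lambda)\mapsto\lambda y .$$
Its composition with $LL$ is regular on the smooth variety $T\times\mathbf C$. By properness, the mapping itself extends outside a subset of codimension at least 2. Thus, for generic $q\in Q^m_0$, it is regular at $(y,0)$ for every $y\in T$ over $q$.

Take such a $q$. By Step 1 there is a sequence $x_n\in H_1$ which tends to $z$ in $\mathcal H$ and has $\rho(x_n)\to q$. Translate $x_n$ by $-c_1(x_n)$. These numbers tend to 0, so the sequence still tends to $z$. Now $x_n=\lambda_ny_n$, with $y_n\in T$ and $\lambda_n\to0$. A subsequence of the $y_n$ converges to a point $y\in T$ over $q$. Continuity at $(y,0)$ gives $\lim y=z$.

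So $\lim y=z$ on a Zariski dense subset of a component of $T$. Applying translations and the $\mathbf C^*$-action, we obtain a subset of $H$ on which the limit is $z$ and whose closure has dimension $\mu$. It is dense because $H$ is irreducible.

*Step 3: $\lim x=z$ on the whole of $H$.*

By Lemma 6.1, $\Lambda\setminus\Sigma$ is homotopy equivalent to the connected set $H\cap Y$. So it equals $U$, and $\pi_1(H\cap Y)\to B(\mu)$ is injective.

Suppose $H\not\subset Y$. Then $H\setminus Y$ is a non-empty closed hypersurface in $H$. Take a small disc transversal to it at a smooth point. The boundary of the disc is contractible in $H$, so it is trivial in $B(\mu)$. By injectivity it bounds a disc in $H\cap Y$. The two discs form a sphere in $H$ having intersection number 1 with the hypersurface. This contradicts $\pi_2(H)=0$.

Hence $H\subset Y$, and Lemma 6.1 gives $\lim x=z$ for all $x\in H$. $\square$

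### 6.3 Proof of Proposition 3.3

Take $g=3$, $r=17$ and all $p_i=1$. The coverings with non-hyperelliptic $X$ form an open subset of $H$. It is non-empty, as one sees from a generic pencil in a very ample system of degree 17 on a smooth plane quartic.

No non-zero differential on $X$ vanishes at 17 points. So $V_{\lim x}$ is the image of the embedding
$$V_x\to\mathbf C^{17},\qquad\omega\mapsto(\operatorname{Res}_{P_i}t\omega)_i .$$

Suppose two non-hyperelliptic coverings $x,x'\in H$ have the same limit. Then there is an isomorphism $V_x\cong V_{x'}$ matching the 17 functionals. It places the two canonical quartics in one plane, with $P_i=P_i'$ for all $i$. By Bézout's theorem the quartics coincide. The resulting identification of differentials is proportional to the given one. So the polar parts of $t$ and $t'$ are proportional, and $t'=at+b$.

Thus the limits fill a subset of dimension $\mu-2$ in $Z\cap\overline H$, where $\overline H$ is the closure of $H$ in $\mathcal H$. Their translates form a dense subset of a hypersurface in $\overline H$ contained in $\Sigma$. Over a generic point of this hypersurface, the normalisation of $\overline H$ is smooth and the preimage of $\Sigma$ is a smooth hypersurface. After a translation we may take this point to be some $z\in Z$.

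For this singularity, every component of $\Lambda\setminus\Sigma$ is homotopy equivalent to a small circle around a smooth hypersurface. The pull-back by $LL$ of the equation of $\Xi$ vanishes on that hypersurface, so it has positive winding number along the circle. Hence the circle has infinite order in $B(\mu)$. $\square$
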